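\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nbocc}{NbOcc}
\DeclareMathOperator{\freq}{Freq}
\DeclareMathOperator{\capital}{Capital}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Agafonov and Schnorr-Stimm for arbitrary sources]{The Agafonov and Schnorr-Stimm theorems for arbitrary random sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An infinite sequence is normal when all words of any given length occur in it equally often in the limit. By theorems of Agafonov (1968) and of Schnorr and Stimm (1972), these are exactly the sequences that finite automata cannot predict, either by selecting a subsequence or by gambling. Bienvenu, Gimbert and Pulari (2025) extended both theorems to automata that toss independent, identically distributed coins.

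In this paper, we make no assumption on the coins and determine exactly for which random sources the theorems hold. The answer is the same for both. The source must almost surely have mutual information rate zero with any given sequence, and almost surely every regular event that occurs infinitely often in it must have positive lower density. All stationary sources qualify, with no mixing or ergodicity assumption. Independent coins whose biases vary with time, away from $0$ and $1$, qualify if and only if the sequence of biases has zero entropy. For gambling, the characterization is unchanged when the Bernoulli measure on the input is replaced by a positive Markov measure, or by any positive continuous odds.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a finite alphabet with at least two letters, and let $\mu$ be a distribution giving positive probability to each letter. We also write $\mu$ for the induced Bernoulli measure. A sequence $X\in A^\omega$ is \emph{$\mu$-normal} if each word $w=a_1\ldots a_k$ occurs in it with asymptotic frequency $\mu(w)=\mu(a_1)\cdots\mu(a_k)$. It is \emph{normal} if this holds for the uniform distribution. A normal sequence can be very easy to compute, as Champernowne's sequence shows. What normality does guarantee is unpredictability by finite automata, in two models.

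\begin{itemize}
\item[(I)] A \emph{selector} reads $X$ and decides, from its current state, whether to keep the next letter. It tries to extract a biased subsequence.
\item[(II)] A \emph{gambler} reads $X$ and places on the next letter a fair bet determined by its current state. It wins if its capital is unbounded.
\end{itemize}

\begin{theorem}[Agafonov~\cite{Agafonov}, Schnorr-Stimm~\cite{SS}]
For $X\in A^\omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is normal.
\item[(ii)] Every deterministic selector extracts from $X$ a finite or normal subsequence.
\item[(iii)] No deterministic gambler wins against $X$.
\end{itemize}
\end{theorem}

The selection theorem was extended to Bernoulli measures by Seiller and Simonsen~\cite{SeS}, and to Markov measures, for selectors compatible with the measure, by Carton~\cite{Carton}. L\'echine, Seiller and Simonsen~\cite{LSS} asked whether randomness helps the automaton, and showed that it does not when the transition probabilities are rational. This restriction was then removed.

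\begin{theorem}[Bienvenu-Gimbert-Pulari~\cite{BGP}]\label{thm:bgp}
For $X\in A^\omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is $\mu$-normal.
\item[(ii)] Every probabilistic selector almost surely extracts from $X$ a finite or $\mu$-normal subsequence.
\item[(iii)] Every probabilistic $\mu$-gambler almost surely loses against $X$.
\end{itemize}
\end{theorem}

Since then, Bienvenu, Cifuentes and Gimbert~\cite{BCG} have shown that the expected capital of a probabilistic gambler converges on every normal sequence. Cifuentes, Figueira, Bendersky and Moroni~\cite{CFBM} have shown that probabilistic, quantum and counter automata have the same optimal error frequency as deterministic automata when guessing the bits of any sequence.

The probabilistic automata in all of these works use fresh coins with a fixed law. Indeed, the first proof of Theorem~\ref{thm:bgp} in~\cite{BGP} treats a probabilistic automaton as a deterministic one that reads, alongside $X$, an i.i.d.\ sequence of transition tables. We keep this point of view and drop the i.i.d.\ assumption. A \emph{source} is any random sequence $R$ over a finite alphabet, and the automaton reads $X(n)$ and $R(n)$ at step $n$. As in Theorem~\ref{thm:bgp}, the input is fixed first and the source is drawn afterwards. Two things can now go wrong.

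\begin{itemize}
\item The source may know something about the input. For instance, let $X$ be binary and let the $R(n)$ be independent, with $R(n)=X(n+1)$ with probability $0.51$. We call a source \emph{blind} if, for each fixed sequence, it almost surely has mutual information rate zero with that sequence.
\item The source may mark a sparse set of positions, such as the squares, on which a normal sequence can be constant. We call a source \emph{steady} if, almost surely, every finite automaton reading $R$ alone accepts either finitely often or with positive lower density.
\end{itemize}

Definition~\ref{def:main} makes these notions precise. Our main result is that these are the only obstructions, and that each of them always breaks both theorems.

\begin{theorem}\label{thm:main}
For every source $R$, the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is blind and steady.
\item[(ii)] For every $\mu$-normal $X$, every selector driven by $R$ almost surely extracts from $X$ a finite or $\mu$-normal subsequence.
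\item[(iii)] For every $\mu$-normal $X$, every $\mu$-gambler driven by $R$ almost surely loses against $X$.
\end{itemize}
Every stationary source has these properties.
\end{theorem}

Thus the independence of the coins in Theorem~\ref{thm:bgp} can be dropped altogether, provided that they remain stationary. We prove the equivalences in Sections~\ref{sec:aga} and~\ref{sec:ss}. For gambling we also drop the independence built into $\mu$: the odds may depend continuously on the whole past of the input. We further show that blindness alone characterizes the sources that improve the exponential growth rate of the capital on no input, normal or not. Section~\ref{sec:sources} treats stationary sources and gives an explicit criterion for independent coins with time-varying laws.

The closest classical result is the theorem of Kamae and Weiss~\cite{Kamae,Weiss}. It says that a fixed set of positions of positive lower density preserves normality if and only if its indicator is \emph{completely deterministic}, meaning that all its limit processes have zero entropy. A non-random source is blind exactly when it is completely deterministic, so Theorem~\ref{thm:main} places that result and Theorem~\ref{thm:bgp} under one criterion. We borrow the use of limit processes from Kamae and Weiss. Gamblers with a fixed oracle sequence were studied by Nandakumar, Pulari and S~\cite{NPS} and by Shen~\cite{Shen}, and finite-state mutual information by Case and Lutz~\cite{CL}. Those works concern rates per letter, for which events of density zero are invisible. Such events matter for Theorem~\ref{thm:main}.

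\subsection*{Notation and terminology}

Alphabets are finite unless stated otherwise, and $\Delta(A)$ is the set of distributions on $A$. We write $X[i,j)=X(i)\ldots X(j-1)$ and $X[i,j]=X[i,j+1)$. Sequences are extended to negative positions by a fixed letter, and $X_{<n}=(\ldots,X(n-2),X(n-1))$. The sequence of pairs $(X(n),r(n))$ is denoted by $X\otimes r$. As in~\cite{BGP}, $\nbocc(w,u)$ counts the occurrences of $w$ in $u$, and $\freq(w,X)$ and $\freq^+(w,X)$ are the limit frequency and the upper frequency of $w$ in $X$. A sequence is \emph{$\mu$-balanced} if each letter $a$ has frequency $\mu(a)$.

Let $B$ be the alphabet of the source. An \emph{automaton} has a finite set of states $Q$, an initial state $q_0$ and a transition function $\delta:Q\times A\times B\to Q$. Its \emph{run} on $X\otimes r$ is given by $q_{n+1}=\delta(q_n,X(n),r(n))$. It is \emph{driven by $R$} when $r$ is the outcome of $R$. A deterministic selector or gambler is one that ignores $r$.

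A \emph{selector} is an automaton with a set $S\subseteq Q$; it selects the letters $X(n)$ with $q_n\in S$. A \emph{$\mu$-gambler} is an automaton with a function $\gamma:Q\times A\to[0,\infty)$ such that $\sum_a\mu(a)\gamma(q,a)=1$ for all $q$. Its capital is $\capital_n=\prod_{i<n}\gamma(q_i,X(i))$. It \emph{wins} if the capital is unbounded and \emph{loses} otherwise. Its \emph{rate} is $\limsup_n\frac1n\log\capital_n$.

Let $W$ be a sequence over a compact metric alphabet. Its \emph{empirical measure} on a finite interval $J$ is the law of $(W(i+t))_{t\in\Z}$ for $i$ uniform in $J$. Weak limits of empirical measures with $|J|\to\infty$ are stationary. A \emph{limit process} of $W$ is a process whose law is such a limit along intervals $[0,n_j)$. By compactness, every sequence of times tending to infinity has a subsequence giving a limit process. Hence, for continuous $\varphi$, the cluster points of $\frac1n\sum_{i<n}\varphi((W(i+t))_{t})$ are exactly the expectations of $\varphi$ under the limit processes. Shifting $W$, or changing it on a set of density zero, does not affect its limit processes.

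Let $\zeta,\rho$ be jointly stationary processes over finite alphabets. We write $h(\zeta)=H(\zeta_0\mid\zeta_{<0})$ for the entropy rate, $h(\zeta\mid\rho)=h(\zeta,\rho)-h(\rho)$, and
\[
I(\zeta;\rho)=h(\zeta)-h(\zeta\mid\rho)=h(\rho)-h(\rho\mid\zeta)\ \ge 0.
\]
We use the following standard facts (see~\cite{Glasner}).
\begin{itemize}
\item[(E1)] Pinsker's formula: $h(\zeta\mid\rho)=H(\zeta_0\mid\zeta_{<0},\rho)$.
\item[(E2)] For $\sigma$-fields $\mathcal F\subseteq\mathcal F'$ we have $H(\zeta_0\mid\mathcal F')\le H(\zeta_0\mid\mathcal F)$, with equality if and only if the two conditional laws of $\zeta_0$ agree almost surely.
\item[(E3)] The entropy rate is an affine function of the law of the process.
\end{itemize}
By \emph{the strong law} we mean that averages of uniformly bounded martingale differences tend to $0$ almost surely. By splitting into residue classes, it also applies to bounded, centered, finitely dependent variables.

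\begin{definition}\label{def:main}
Two sequences $Z$ and $r$ are \emph{unrelated} if $I(\zeta;\rho)=0$ for every limit process $(\zeta,\rho)$ of $Z\otimes r$. A source $R$ is \emph{blind} if, for every sequence $Z$ over any finite alphabet, $R$ is almost surely unrelated to $Z$.

A sequence $r\in B^\omega$ is \emph{steady} if, for every regular language $\LL\subseteq B^*$, the set $\{n: r[0,n)\in\LL\}$ is finite or has positive lower density. A source is \emph{steady} if its outcome is almost surely steady.
\end{definition}

The event that some limit process has a given Borel property is analytic. It is therefore measurable for the completed law of $R$, which we always use.

\section{Deterministic prediction with an auxiliary sequence}

In this section nothing is random: the automaton reads $X\otimes r$ for a fixed $r\in B^\omega$. We work with odds more general than Bernoulli ones, namely the $g$-functions of Keane~\cite{Keane}.

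\begin{definition}
\emph{Odds} are a continuous map $x\mapsto g(\cdot\mid x)$ from left-infinite sequences over $A$ to $\Delta(A)$ such that $c:=\min_{a,x}g(a\mid x)>0$. A sequence $X$ is \emph{$g$-normal} if each of its limit processes $\xi$ satisfies $\PP(\xi_0=a\mid\xi_{<0})=g(a\mid\xi_{<0})$ almost surely, for all $a$.
\end{definition}

If only one stationary law has these conditional probabilities, then $g$-normality says that each word has the frequency prescribed by that law. This is the case for Markov measures with positive transitions, and more generally for H\"older continuous $g$~\cite{Walters}. For the constant odds $g=\mu$ we recover $\mu$-normality.

Given $X$, write $g_i(a)=g(a\mid X_{<i})$. A \emph{$g$-gambler} is an automaton with a nonzero vector $\gamma(q,\cdot)\in[0,\infty)^A$ for each state. Its payoffs are scaled to be fair at the current odds:
\[
\capital_n=\prod_{i<n}\frac{\gamma(q_i,X(i))}{\sum_a g_i(a)\gamma(q_i,a)}.
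\]
For $g=\mu$ this is the earlier notion.

The first lemma says that the state knows no more about the next letter than the past of the input does. It is a form of the entropy argument of Feder, Merhav and Gutman~\cite{FMG}; see also~\cite{NPS,Shen,CFBM}.

\begin{lemma}\label{lem:state}
Let $X$ and $r$ be unrelated, let $(q_n)$ be the run of an automaton on $X\otimes r$, and let $(\xi,\rho,\kappa)$ be a limit process of $X\otimes r\otimes(q_n)$. Then, for all $a$,
\[
\PP(\xi_0=a\mid\xi_{<0},\kappa_{\le0},\rho)=\PP(\xi_0=a\mid\xi_{<0})\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Let $\eta_i=(\xi_i,\kappa_{i+1})$. Since $\kappa_1=\delta(\kappa_0,\xi_0,\rho_0)$ almost surely, (E1) gives
\[
H(\xi_0\mid\xi_{<0},\kappa_{\le0},\rho)=h(\eta\mid\rho)\ge h(\xi\mid\rho)=h(\xi)=H(\xi_0\mid\xi_{<0}).
\]
We conclude by (E2).
\end{proof}

Lemma~\ref{lem:state} says nothing about states visited with density zero. We show that steadiness rules these out, although it only speaks of automata that do not read $X$.

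\begin{lemma}\label{lem:word}
Let $r$ be steady and $\LL$ regular. If words of $\LL$ begin at infinitely many positions of $r$, then a single word of $\LL$ occurs in $r$ with positive lower density.
\end{lemma}

\begin{proof}
We may assume that $\LL$ does not contain the empty word. Let $t_0=0$, and let $t_{m+1}$ be the least $t$ such that $r[t_m,t)$ has a factor in $\LL$. Take a deterministic automaton for $B^*\LL B^*$ and restart it each time it accepts. It accepts exactly at the times $t_1,t_2,\ldots$, so $t_m=O(m)$ by steadiness. Hence $t_{m+1}-t_m$ is bounded along a subsequence, and some $v\in\LL$ occurs infinitely often. Now apply steadiness to $B^*v$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $X$ be $g$-normal, and let $r$ be steady and unrelated to $X$. In the run of any automaton on $X\otimes r$, each state is visited either finitely often or with positive lower density.
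\end{lemma}

\begin{proof}
Let $s$ be visited infinitely often. For $v\in B^*$, let $T(v)$ be the set of states $p$ such that, for some $u\in A^{|v|}$, the run from $p$ on $u\otimes v$ contains $s$. Each language $\{v:p\in T(v)\}$ is regular, and $T(v)\subseteq T(vv')$. Let $T_i$ be the eventual value of $T(r[i,j))$ as $j\to\infty$. The actual run visits $s$ after time $i$, so $q_i\in T_i$ for all $i$.

Among the sets equal to $T_i$ for infinitely many $i$, choose one, $U$, of largest size. Then $|T_i|\le|U|$ for all large $i$. Lemma~\ref{lem:word}, applied to the regular language $\{v:T(v)=U\}$, gives a word $v$ with $T(v)=U$ that occurs in $r$ with lower density $d>0$. If $v$ begins at a large position $i$, then $U\subseteq T_i$. Thus $T_i=U$, and $q_i\in U$.

Put $k=|v|$, and for each $p\in U$ fix a word $u_p\in A^k$ witnessing $p\in T(v)$. Consider any limit process $(\xi,\rho,\kappa)$. The event $\rho_0\ldots\rho_{k-1}=v$ has probability at least $d$, and almost surely implies $\kappa_0\in U$. By Lemma~\ref{lem:state} at times $0,\ldots,k-1$, each value of $\xi_0\ldots\xi_{k-1}$ has conditional probability at least $c^k$ given $(\kappa_0,\rho)$. This applies to the value $u_{\kappa_0}$, so $s$ is among $\kappa_0,\ldots,\kappa_k$ with probability at least $dc^k$. By stationarity, $\PP(\kappa_0=s)\ge dc^k/(k+1)$. As this holds for every limit process, it bounds from below the lower density of the visits to $s$.
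\end{proof}

\begin{theorem}\label{thm:det}
Let $r$ be steady and unrelated to $X$.
\begin{itemize}
\item[(i)] If $X$ is $\mu$-normal, every selector reading $X\otimes r$ extracts a finite or $\mu$-normal subsequence.
\item[(ii)] If $X$ is $g$-normal, every $g$-gambler reading $X\otimes r$ has an ultimately constant capital or a negative rate.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Suppose that the selected subsequence $Y$ is infinite, and let $N=N(n)$ be the number of letters selected before time $n$. By Lemma~\ref{lem:density}, $n=O(N)$. Fix a word $w$ and a letter $a$. Enlarge the automaton so that it stores the last $|w|$ selected letters, and let $S_w$ be the set of selecting states in which they form $w$. By Lemma~\ref{lem:state}, every limit process satisfies $\PP(\kappa_0\in S_w,\xi_0=a)=\mu(a)\PP(\kappa_0\in S_w)$. Therefore
\[
\nbocc(wa,Y[0,N))-\mu(a)\nbocc(w,Y[0,N))=o(n)=o(N).
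\]
Induction on $|w|$ gives $\freq(w,Y)=\mu(w)$.

(ii) Call $q$ a \emph{betting state} if $\gamma(q,\cdot)$ is not constant. Suppose that the capital is not ultimately constant. Then it never vanishes, and by Lemma~\ref{lem:density} betting states are visited with positive lower density. Take a limit process along times that realize the rate. We have $\gamma(\kappa_0,\xi_0)>0$ almost surely. So, by Lemma~\ref{lem:state}, $\gamma(q,\cdot)$ is everywhere positive whenever $\PP(\kappa_0=q)>0$. By the same lemma, the rate equals
\[
\EE\Big[\sum_a g(a\mid\xi_{<0})\log\gamma(\kappa_0,a)-\log\sum_a g(a\mid\xi_{<0})\gamma(\kappa_0,a)\Big].
\]
By Jensen's inequality, the integrand is negative when $\kappa_0$ is a betting state, and it is zero otherwise. The first case has positive probability.
\end{proof}

\section{The Agafonov theorem for arbitrary sources}\label{sec:aga}

\begin{theorem}[Agafonov's theorem for arbitrary sources]\label{thm:aga}
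For a source $R$ and a Bernoulli measure $\mu$, the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is blind and steady.
\item[(ii)] For every $\mu$-normal $X$ and every selector driven by $R$, the selected subsequence is almost surely finite or $\mu$-balanced.
\item[(iii)] For every $\mu$-normal $X$ and every selector driven by $R$, the selected subsequence is almost surely finite or $\mu$-normal.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:det} gives the sufficiency of (i). For the necessity we must build one input, in advance, that is predicted with positive probability. The difficulty is that the times at which the source misbehaves are themselves random.

\subsection{Sources that are not steady}

We plant long runs of one letter at random places in the input, so that the sparse events of the source fall into them infinitely often.

\begin{lemma}\label{lem:unsteady}
Suppose that $R$ is not steady, and let $a\in A$. There are a selector and a set $G\subseteq\N$ of density zero with the following property. If $X(n)=a$ for all $n\in G$, then with positive probability the selected subsequence $Y$ is infinite and $\freq^+(a,Y)=1$.
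\end{lemma}

\begin{proof}
There are countably many regular languages. So for one of them, $\LL$, the set $E=\{n:R[0,n)\in\LL\}$ is infinite and of lower density zero on an event $\Omega_0$ of probability $p>0$. Put $e(n)=|E\cap[0,n)|$. Replacing $n$ by the least element of $E\cap[n,\infty)$ does not increase $e(n)/n$. Hence $\liminf_{n\in E}e(n)/n=0$ on $\Omega_0$.

Call $m$ \emph{$j$-good} if some $n\in E\cap[2^m,2^{m+1})$ satisfies $e(n)\le2^{m-j}/j$. On $\Omega_0$ there are infinitely many $j$-good integers for each $j\ge1$. Choose $1=m_1<m_2<\cdots$ so that $[m_j,m_{j+1})$ contains at least $2^j$ integers that are $j$-good, except on a part of $\Omega_0$ of probability at most $p2^{-j-1}$. This then holds for all $j$ on an event $\Omega_1\subseteq\Omega_0$ of probability at least $p/2$.

We draw $G$ at random, independently of $R$. For each $m\in[m_j,m_{j+1})$, cut $[2^m,2^{m+1})$ into $2^j$ equal intervals and choose one uniformly, independently for different $m$. Put into $G$ this interval and the $2^{m-j}$ integers that follow it. The set $G$ always has density zero.

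Fix an outcome in $\Omega_1$, and a witness $n$ for each $j$-good $m\in[m_j,m_{j+1})$. The witness lies in the chosen interval with probability $2^{-j}$. These events are independent, and their probabilities have an infinite sum. By the Borel-Cantelli lemma, almost surely there are arbitrarily large $j$ and $n\in E$ such that
\begin{equation}\label{eq:hit}
[n,n+l)\subseteq G\quad\text{for some integer } l\ge j\,e(n).
\end{equation}
By Fubini's theorem, we can fix $G$ so that this holds with positive probability over $R$.

The selector selects $X(n)$ if $n\in E$, or if $X(n-1)$ was selected and equals $a$. Between consecutive elements of $E$ it selects at most one letter other than $a$. So it selects at most $e(n)$ such letters before time $n$. In the situation~\eqref{eq:hit} it then selects $l$ copies of $a$, after which the other letters have proportion at most $1/j$.
\end{proof}

\subsection{Sources that are not blind}

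Here $R$ shares information with some sequence $Z$, which may be far from normal. We first replace $Z$ by a normal sequence. This is an analogue, for random sources, of Kamae's half~\cite{Kamae} of the Kamae-Weiss theorem. For $v\in B^*$, let $\chi^v_i$ be the indicator of the event that $R[0,i)$ ends with $v$.

\begin{lemma}\label{lem:signs}
If $R$ is not blind, there are a normal sequence $V\in\{-1,1\}^\omega$ and a word $v$ such that, with positive probability, $\limsup_n\frac1n\big|\sum_{i<n}V(i)\chi^v_i\big|>0$.
\end{lemma}

\begin{proof}
The idea is to subtract from a local function of $Z$ its best prediction from the past. What remains has no correlation with its own past, but is still correlated with $R$. We then round it randomly to signs.

\medskip\noindent\emph{Step 1: a single test.} Let $Z\in C^\omega$ be related to $R$ with positive probability. If $I(\zeta;\rho)>0$, then by (E1) the conditional laws of $\zeta_0$ given $\zeta_{<0}$ and given $(\zeta_{<0},\rho)$ differ. Since cylinders generate the $\sigma$-field of $(\zeta_{<0},\rho)$, there are $\ell\in\N$, $w\in C^{\ell+1}$ and $v\in B^{2\ell+1}$ such that
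\[
\theta:=\EE\big[\chi\cdot(f-\EE[f\mid\zeta_{<0}])\big]\ne0,
\]
where $f=\one\{\zeta_{-\ell}\ldots\zeta_0=w\}$ and $\chi=\one\{\rho_{-\ell}\ldots\rho_\ell=v\}$. There are countably many choices. We can thus fix $\ell,w,v$ and $\varepsilon>0$ such that the event $\Omega_0$ that some limit process of $Z\otimes R$ has $|\theta|>\varepsilon$ has probability $p>0$. Put
\[
f_i=\one\{Z[i-\ell,i]=w\},\qquad \chi_i=\one\{R[i-\ell,i+\ell]=v\}.
\]

Regard $\theta\in[-1,1]$ as a function of the law of $(\zeta,\rho)$. Define $\theta_k$ in the same way, conditioning only on $\zeta_{-k}\ldots\zeta_{-1}$. By martingale convergence, $\theta_k\to\theta$ pointwise. Writing $\one_y$ for the indicator of $\zeta_{-k}\ldots\zeta_{-1}=y$, we have
\[
\theta_k=\EE[\chi f]-\sum_{y\in C^k}\frac{\EE[\chi\one_y]\,\EE[f\one_y]}{\EE[\one_y]},
\]
with $0/0=0$. Each fraction is at most $\EE[\one_y]$, so $\theta_k$ is continuous on all laws, stationary or not.

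Moreover, $\theta$ is affine on stationary laws. To see this, realize a finite mixture of stationary laws by first drawing the index $s$ of the component. By (E3), $H(\zeta_0\mid\zeta_{<0},s)=H(\zeta_0\mid\zeta_{<0})$. By (E2), $\EE[f\mid\zeta_{<0},s]=\EE[f\mid\zeta_{<0}]$, and affinity follows by conditioning on $s$.

\medskip\noindent\emph{Step 2: approximate solutions.} For $D\in[-1,1]^\omega$ and a nonempty finite $\Lambda\subseteq\N$, write
\[
M_n(D,\Lambda)=\sum_{i<n}\prod_{t\in\Lambda}D(i-t).
\]
For each integer $L>10/\varepsilon$ we build a non-random $D=D^L\in[-1,1]^\omega$ such that:
\begin{itemize}
\item[(a)] $\limsup_n\frac1n|M_n(D,\Lambda)|\le2/L$ for every nonempty $\Lambda\subseteq\{0,\ldots,L\}$;
\item[(b)] with probability at least $p/2$, $\limsup_n\frac1n|\sum_{i<n}D(i)\chi_i|>\varepsilon/2$.
\end{itemize}

Cut $\N$ into windows $W_m=[t_m,t_{m+1})$, where $t_0=0$ and $t_{m+1}=t_m+1+\lfloor t_m/L\rfloor$. The interval $[0,n)$ consists of $O(\log n)$ complete windows and at most $n/L$ other positions. For $i\in W_m$, let $F^k_i$ be the average of $f_j$ over those $j\in W_m$ with $Z[j-k,j)=Z[i-k,i)$. For the uniform measure on $W_m$, the functions $F^k$ form a $[0,1]$-valued martingale in $k$.

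Let $K\ge\ell$ be a parameter. The $L^2$ increments $F^{K+(j+1)L}-F^{K+jL}$, $0\le j<L^2$, are orthogonal, so their squared norms sum to at most $1$. Hence we can choose $k=k(m)\in[K,K+L^3)$ with
\begin{equation}\label{eq:energy}
\|F^{k+L}-F^k\|_2\le1/L\quad\text{on }W_m.
\end{equation}
(This is the energy increment argument familiar from regularity lemmas.) Set $D(i)=f_i-F_i^{k(m)}$ for $i\in W_m$.

We check that (a) holds for every $K$. After a shift we may assume that $0\in\Lambda$. Apart from the first $L$ positions of $W_m$, the product $\prod_{t\in\Lambda\setminus\{0\}}D(i-t)$ agrees on $W_m$ with a function of $Z[i-k-L,i)$ bounded by $1$. Any such function is orthogonal to $f-F^{k+L}$ on $W_m$. By~\eqref{eq:energy}, the window contributes at most $|W_m|/L+2L$ to $|M_n(D,\Lambda)|$. Summing over the windows gives (a).

We now choose $K$ so that (b) holds. Fix an outcome $r\in\Omega_0$, and times $n_j$ along which $Z\otimes r$ has a limit law $\lambda$ with $|\theta(\lambda)|>\varepsilon$. Choose $J$ with $(1+1/L)^{-J}\le1/L$. The last $J$ complete windows before $n_j$ cover all but at most $2n_j/L$ positions of $[0,n_j)$. Pass to a subsequence along which, for each $s=1,\ldots,J$, the $s$-th of these windows has length $(\alpha_s+o(1))n_j$ and its empirical measure converges to a stationary law $\lambda_s$. None of this depends on $K$. The difference $\lambda-\sum_s\alpha_s\lambda_s$ is a nonnegative stationary measure of mass at most $2/L$. By affinity,
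\[
\Big|\sum_s\alpha_s\theta(\lambda_s)\Big|>\varepsilon-2/L.
\]
If $K$ is large enough, then $|\theta_k(\lambda_s)-\theta(\lambda_s)|\le1/L$ for all $k\ge K$ and all $s$. The average of $D(i)\chi_i$ over $W_m$ is exactly the value of $\theta_{k(m)}$ at the empirical measure on $W_m$. For fixed $K$, the index $k(m)$ takes finitely many values, and each $\theta_k$ is continuous. Counting the uncovered positions as errors, we get
\[
\liminf_j\frac1{n_j}\Big|\sum_{i<n_j}D(i)\chi_i\Big|\ge\varepsilon-\frac2L-\frac1L-\frac2L>\frac\varepsilon2.
\]
So each $r\in\Omega_0$ lies in the event of (b) for all large $K$. By Fatou's lemma, some $K$ gives this event probability at least $p/2$.

\medskip\noindent\emph{Step 3: gluing.} By (a) and (b), we can choose successively integers $N_L\ge1$, with $N_{L+1}>LN_L$, such that:
\begin{itemize}
\item $|M_n(D^L,\Lambda)|\le3n/L$ for all $n\ge N_L$ and all nonempty $\Lambda\subseteq\{0,\ldots,L\}$;
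\item with probability at least $p/4$, some $n\in[LN_L,N_{L+1})$ satisfies $|\sum_{i<n}D^L(i)\chi_i|>\varepsilon n/2$.
\end{itemize}
Let $D$ agree with $D^L$ on $[N_L,N_{L+1})$ and vanish before the first of these intervals. Fix $\Lambda$, and let $n\in[N_L,N_{L+1})$ with $L$ large. Splitting the sum at $N_{L-1}$ and $N_L$ gives
\begin{equation}\label{eq:null}
|M_n(D,\Lambda)|\le N_{L-1}+\frac{6N_L}{L-1}+\frac{6n}{L}+O(1)=o(n).
\end{equation}
With probability at least $p/4$, the second item holds for infinitely many $L$. The corresponding $n$ satisfy $|\sum_{i<n}D(i)\chi_i|\ge\varepsilon n/2-2N_L\ge(\varepsilon/2-2/L)n$.

\medskip\noindent\emph{Step 4: rounding.} Draw independent signs $V(i)$ with means $D(i)$, independently of $R$. By the strong law and~\eqref{eq:null}, almost surely $M_n(V,\Lambda)=o(n)$ for every $\Lambda$. This makes $V$ normal, because the indicator of an occurrence of a word is a product of factors $(1\pm V(i-t))/2$. The strong law also gives $\sum_{i<n}(V(i)-D(i))\chi_i=o(n)$ almost surely. By Fubini's theorem, we can fix a normal $V$ such that $\limsup_n\frac1n|\sum_{i<n}V(i)\chi_i|>0$ with positive probability. Finally, $\chi_i=\chi^v_{i+\ell+1}$ for $i\ge\ell$, so it remains to delay $V$ by $\ell+1$ positions.
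\end{proof}

Next we hide these signs in an input with the prescribed statistics.

\begin{lemma}\label{lem:unblind}
Suppose that $R$ is not blind. For all odds $g$ and every $a\in A$, there are a $g$-normal $X$ and a word $v$ such that, with positive probability,
\begin{equation}\label{eq:bias}
\limsup_n\frac1n\Big|\sum_{i<n}\chi^v_i\,\big(\one\{X(i)=a\}-g_i(a)\big)\Big|>0.
\end{equation}
\end{lemma}

\begin{proof}
Take $V$ and $v$ from Lemma~\ref{lem:signs}. Pick $a'\ne a$, and put $s(a)=c$, $s(a')=-c$ and $s=0$ on other letters. Draw $X$ letter by letter, independently of $R$, with
\[
\PP\big(X(i)=x\mid X[0,i)\big)=g_i(x)+s(x)V(i).
\]
By the strong law, the sum in~\eqref{eq:bias} is almost surely $c\sum_{i<n}V(i)\chi^v_i+o(n)$. By Fubini's theorem, it suffices to show that $X$ is almost surely $g$-normal.

Apply the strong law to $\one\{X(i)=x\}-g_i(x)-s(x)V(i)$, multiplied by each of the countably many cylinder indicators in $X_{<i}$ and $(V(i+t))_{t\in\Z}$. We find that, almost surely, every limit process $(\xi,\sigma)$ of $X\otimes V$ satisfies
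\begin{equation}\label{eq:tilt}
\PP(\xi_0=x\mid\xi_{<0},\sigma)=g(x\mid\xi_{<0})+s(x)\sigma_0.
\end{equation}
In particular, $H(\xi_0\mid\xi_{<0},\sigma)=H(\xi_0\mid\xi_{<0},\sigma_{\le0})$. Computing $h(\xi,\sigma)$ by (E1) and by the chain rule gives
\[
h(\sigma)+H(\xi_0\mid\xi_{<0},\sigma)=H(\sigma_0\mid\xi_{<0},\sigma_{<0})+H(\xi_0\mid\xi_{<0},\sigma_{\le0}).
\]
Hence $H(\sigma_0\mid\xi_{<0},\sigma_{<0})=h(\sigma)=\log2$, and so $\EE[\sigma_0\mid\xi_{<0}]=0$. Conditioning~\eqref{eq:tilt} on $\xi_{<0}$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aga}]
Theorem~\ref{thm:det}(i), applied to almost every outcome of $R$, gives (i)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(ii) is trivial.

If $R$ is not steady, take a $\mu$-normal sequence and overwrite it with $a$ on the set $G$ of Lemma~\ref{lem:unsteady}. It is still $\mu$-normal, and it violates (ii) since $\mu(a)<1$.

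If $R$ is not blind, apply Lemma~\ref{lem:unblind} with $g=\mu$, and select $X(i)$ when $R[0,i)$ ends with $v$. Whenever the selected subsequence is finite or $\mu$-balanced, the sum in~\eqref{eq:bias} is $o(n)$. So (ii) fails again.
\end{proof}

\section{The Schnorr-Stimm theorem for arbitrary sources}\label{sec:ss}

The next theorem includes the dichotomy of Schnorr and Stimm. Its first condition does not involve the odds.

\begin{theorem}[Schnorr-Stimm theorem for arbitrary sources]\label{thm:ss}
For a source $R$ and odds $g$, the following are equivalent.
\begin{itemize}
\item[(i)] $R$ is blind and steady.
\item[(ii)] Against every $g$-normal $X$, every $g$-gambler driven by $R$ almost surely loses.
\item[(iii)] Against every $g$-normal $X$, every $g$-gambler driven by $R$ almost surely has an ultimately constant capital or a negative rate.
\end{itemize}
Moreover, if $X$ is not $g$-normal, some deterministic $g$-gambler has a positive rate against $X$.
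\end{theorem}

\begin{proof}
Theorem~\ref{thm:det}(ii) gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(ii) is trivial.

For the rest we turn selectors into gamblers in the usual way. Given a selector, a letter $a$ and a real $t$, let $\mathcal G_t$ be the gambler with $\gamma(q,a)=e^t$ for $q\in S$ and all other values of $\gamma$ equal to $1$. If $q_i\in S$ and $|t|\le1$, the logarithm of its capital changes at step $i$ by
\[
t\one\{X(i)=a\}-\log\big(1+g_i(a)(e^t-1)\big)\ge t\big(\one\{X(i)=a\}-g_i(a)\big)-t^2.
\]
At other steps it does not change. Consequently, if
\begin{equation}\label{eq:gain}
\limsup_n\frac1n\Big|\sum_{i<n,\ q_i\in S}\big(\one\{X(i)=a\}-g_i(a)\big)\Big|>0,
\end{equation}
then $\mathcal G_t$ has a positive rate for some small rational $t$ of the appropriate sign.

If $R$ is not blind, Lemma~\ref{lem:unblind} gives a $g$-normal $X$ for which~\eqref{eq:gain} has positive probability. As there are countably many rationals, a single $\mathcal G_t$ has a positive rate with positive probability.

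If $R$ is not steady, take a $g$-normal sequence; by the strong law, drawing each $X(i)$ according to $g_i$ almost surely produces one. Overwrite it with $a$ on the set $G$ of Lemma~\ref{lem:unsteady}, and use $\mathcal G_{\log2}$ with the selector of that lemma. Each selected $a$ multiplies the capital by at least $2/(2-c)>1$, and each other selected letter by at least $1/2$. So the gambler wins whenever $Y$ is infinite and $\freq^+(a,Y)=1$. This proves (ii)$\Rightarrow$(i).

Finally, let $X$ not be $g$-normal. Then some limit process $\xi$, word $w$ and letter $a$ satisfy
\[
\EE\big[\one\{\xi_{-|w|}\ldots\xi_{-1}=w\}\big(\one\{\xi_0=a\}-g(a\mid\xi_{<0})\big)\big]\ne0.
\]
The deterministic selector that selects after each occurrence of $w$ satisfies~\eqref{eq:gain}.
\end{proof}

If only exponential growth matters, steadiness plays no role and the input can be arbitrary. Let $\beta(X)$ be the supremum of the rates of deterministic $\mu$-gamblers against $X$.

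\begin{theorem}\label{thm:rate}
A source $R$ is blind if and only if, for every $X\in A^\omega$, every $\mu$-gambler driven by $R$ almost surely has rate at most $\beta(X)$ against $X$.
\end{theorem}

\begin{proof}
Let $r$ be unrelated to $X$. We may assume that the capital never vanishes. Take a limit process along times that realize the rate. Since $\mu(\cdot)\gamma(q,\cdot)$ is a distribution for each $q$, Gibbs' inequality and Lemma~\ref{lem:state} bound the rate as follows:
\[
\EE\log\gamma(\kappa_0,\xi_0)\le-\EE\log\mu(\xi_0)-H(\xi_0\mid\kappa_0)\le-\EE\log\mu(\xi_0)-h(\xi).
\]
Consider the deterministic gambler that stores the last $k$ letters $w$ and uses $\gamma(w,a)=\tau(a\mid w)/\mu(a)$. Here $\tau$ is a positive kernel close to the conditional law of $\xi_0$ given $\xi_{-k}\ldots\xi_{-1}$. Along the same times, its growth exponent can be made arbitrarily close to $-\EE\log\mu(\xi_0)-H(\xi_0\mid\xi_{-k}\ldots\xi_{-1})$. Letting $k\to\infty$ shows that the bound above is at most $\beta(X)$.

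Conversely, if $R$ is not blind, the previous proof gives a $\mu$-normal $X$ and a gambler whose rate is positive with positive probability. But $\beta(X)\le0$, by Theorem~\ref{thm:det}(ii) with a constant sequence $r$.
\end{proof}

\section{Stationary and time-varying sources}\label{sec:sources}

We now apply the criterion to the main classes of sources.

\subsection{Stationary sources}

Let $\nu(v)$ be the probability that $R$ begins with $v$, and put
\[
d(R)=\liminf_n-\tfrac1n\log\nu(R[0,n)).
\]
The next lemma rests on Barron's observation~\cite{Barron} that no fixed code does much better than the true law.

\begin{lemma}\label{lem:barron}
For every $Z\in C^\omega$, almost surely, every limit process $(\zeta,\rho)$ of $Z\otimes R$ satisfies $h(\rho\mid\zeta)\ge d(R)$.
\end{lemma}

\begin{proof}
Let $\tau$ be a positive rational probability kernel from $B^k\times C^{2k+1}$ to $B$. Since $Z$ is fixed,
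\[
\nu_\tau(r[0,n))=\prod_{i<n}\tau\big(r(i)\mid r[i-k,i),Z[i-k,i+k]\big)
\]
defines a distribution on $B^n$. So $\nu_\tau(R[0,n))/\nu(R[0,n))$ has expectation at most $1$. By Markov's inequality and the Borel-Cantelli lemma, this ratio is almost surely at most $n^2$ for all large $n$. This holds for all $k$ and $\tau$ simultaneously. Taking logarithms, every limit process then satisfies
\[
-\EE\log\tau(\rho_0\mid\rho_{-k}\ldots\rho_{-1},\zeta_{-k}\ldots\zeta_k)\ge d(R).
\]
The infimum of the left side over $\tau$ is $H(\rho_0\mid\rho_{-k}\ldots\rho_{-1},\zeta_{-k}\ldots\zeta_k)$. By (E1), this tends to $h(\rho\mid\zeta)$ as $k\to\infty$.
\end{proof}

\begin{theorem}\label{thm:stationary}
Every stationary source is blind and steady.
\end{theorem}

For normal $Z$, the blindness part can also be derived from the return times criterion of Bourgain, Furstenberg, Katznelson and Ornstein~\cite{BFKO}.

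\begin{proof}
\emph{Blindness.} By ergodic decomposition, we may assume that $R$ is ergodic. By the ergodic theorem, almost surely every limit process $\rho$ of $R$ has the law of the two-sided extension of the source. By the Shannon-McMillan-Breiman theorem, $d(R)=h(\rho)$ almost surely. Lemma~\ref{lem:barron} gives $h(\rho\mid\zeta)\ge h(\rho)$, that is, $I(\zeta;\rho)=0$.

\emph{Steadiness.} Extend the law $\nu$ to $B^\Z$. Consider a deterministic automaton over $B$ with states $Q$ and transition function $\delta$. For $m\le n$, let $Q_{m,n}(r)$ be the image of $Q$ under the word $r[m,n)$. These sets decrease as $m\to-\infty$; call their eventual value $Q_n(r)$. The map $\delta(\cdot,r(n))$ sends $Q_n$ onto $Q_{n+1}$. The sizes $|Q_n|$ are thus non-increasing and identically distributed, so almost surely all these maps are bijections.

It follows that $(r,q)\mapsto\big((r(t+1))_{t\in\Z},\delta(q,r(0))\big)$ preserves the product of $\nu$ and the counting measure, restricted to $\{(r,q):q\in Q_0(r)\}$. By the ergodic theorem, almost every orbit of a finite measure-preserving system visits a given set either never or with positive frequency. So, for almost every $r$, every run started at a time $n$ from a state of $Q_n(r)$ accepts either never or with positive frequency.

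Finally, $\PP(Q_{0,n}\ne Q_n)=\PP(Q_{-n,0}\ne Q_0)\to0$. Hence almost surely $Q_{0,n}=Q_n$ for some $n$, and at that time the actual run is in $Q_n$. There are countably many automata, so $R$ is steady.
\end{proof}

Together with Theorems~\ref{thm:aga} and~\ref{thm:ss}, this proves Theorem~\ref{thm:main}. It covers, for example, probabilistic automata in a stationary random environment. If the transition functions $\delta_n:Q\times A\to\Delta(Q)$ form a stationary process, then so do the transition tables sampled from them.

\subsection{Time-varying sources}

For the remaining examples, steadiness comes from a simple observation.

\begin{lemma}\label{lem:rich}
If every word occurs in $r$ with positive lower density, then $r$ is steady.
\end{lemma}

\begin{proof}
Fix a deterministic automaton over $B$. From each state, some word leads into a bottom strongly connected component and then visits all its states. Treating the starting states one after another and concatenating, we get one word $v$ that does this from every state. After the first occurrence of $v$, the run stays in one bottom component. It visits every state of that component during each later occurrence.
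\end{proof}

Call a sequence $(p_n)$ in $\Delta(B)$ \emph{completely deterministic} if $h(\varphi(\pi))=0$ for each of its limit processes $\pi$ and each finite-valued Borel map $\varphi$ on $\Delta(B)$. Here $\varphi$ is applied coordinatewise.

\begin{theorem}\label{thm:independent}
Let the $R(n)$ be independent, with laws $p_n$. Then $R$ is blind if and only if $(p_n)$ is completely deterministic. If $\inf_{n,b}p_n(b)>0$, this is also equivalent to each of the conditions of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
Under the lower bound, $R$ is steady by the strong law and Lemma~\ref{lem:rich}. So only the first assertion needs proof.

Fix $Z$. Apply the strong law as in the proof of Lemma~\ref{lem:unblind}, now with a countable dense family of continuous test functions. Almost surely, every limit process $(\zeta,\pi,\rho)$ of $Z\otimes(p_n)\otimes R$ satisfies
\begin{equation}\label{eq:channel}
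\PP(\rho_0=b\mid\rho_{<0},\zeta,\pi)=\pi_0(b).
\end{equation}
Let $h_0$ be the expected entropy of the distribution $\pi_0$. We draw two consequences from~\eqref{eq:channel}.
\begin{itemize}
\item[(a)] By (E1), $h(\rho\mid\zeta)\ge h_0$, and $h(\rho\mid\varphi(\pi))\ge h_0$ for every finite-valued $\varphi$.
\item[(b)] If a finite-valued function $\eta$ of $(\zeta,\pi)$ is always within $\varepsilon$ of $\pi_0$, then $H(\rho_0\mid\eta)\le h_0+o(1)$ as $\varepsilon\to0$. Indeed, the law of $\rho_0$ given $\eta$ is $\EE[\pi_0\mid\eta]$, which is within $2\varepsilon$ of $\pi_0$.
\end{itemize}

Suppose that $(p_n)$ is completely deterministic, and let $\varphi$ round to a finite $\varepsilon$-net. By (b),
\[
h(\rho)\le h(\varphi(\pi))+H(\rho_0\mid\varphi(\pi_0))\le h_0+o(1).
\]
With (a), this gives $I(\zeta;\rho)=0$.

Conversely, suppose that $R$ is blind, and let $\pi$ be a limit process of $(p_n)$. Let $Z^m$ be the sequence $(p_n)$ rounded to a finite $1/m$-net. Fix an outcome $r$ that is unrelated to every $Z^m$ and satisfies~\eqref{eq:channel} for every $Z^m$. Pass to a subsequence to obtain a limit process $(\pi,\rho)$ of $(p_n)\otimes r$. For each $m$, a further subsequence gives $(\zeta^m,\pi,\rho)$ with
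\[
h(\rho)=h(\rho\mid\zeta^m)\le H(\rho_0\mid\zeta^m_0).
\]
By (b), $H(\rho_0\mid\rho_{<0})=h(\rho)\le h_0=H(\rho_0\mid\rho_{<0},\pi)$. By (E2) and~\eqref{eq:channel}, $\pi_0$ is then the conditional law of $\rho_0$ given $\rho_{<0}$. So $\pi$ is a function of $\rho$. For every finite-valued $\varphi$, (a) now gives
\[
h(\varphi(\pi))=I(\varphi(\pi);\rho)=h(\rho)-h(\rho\mid\varphi(\pi))\le0.\qedhere
\]
\end{proof}

Thus both theorems hold for coins with biases $\frac12+\frac14\cos n$. Both fail for biases $\frac12+\varepsilon V(n)$ with $V\in\{-1,1\}^\omega$ normal, however small $\varepsilon>0$ is. The latter example shows that the next corollary, which needs neither independence nor stationarity, is sharp: its hypothesis cannot be relaxed to $d(R)\ge\log|B|-\varepsilon$.

\begin{corollary}
If $d(R)=\log|B|$ almost surely, then $R$ is blind and steady.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:barron} gives $\log|B|\le h(\rho\mid\zeta)\le h(\rho)\le\log|B|$. Hence $I(\zeta;\rho)=0$, and $\rho$ is i.i.d.\ uniform. So $R$ is blind and almost surely normal, and Lemma~\ref{lem:rich} applies.
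\end{proof}

\subsection{Independent copies do not detect blindness}

A non-random source is blind exactly when it is unrelated to itself. One might therefore hope to replace the sequence $Z$ in Definition~\ref{def:main} by an independent copy of $R$. This is not possible, even with many copies.

\begin{proposition}
There is a binary source that is not blind, although for every $d$ the product of $d$ independent copies of it is almost surely normal.
\end{proposition}

\begin{proof}
Fix a normal binary $Z$ and draw a sequence $U$ of fair bits. Independently for each $k\ge1$, with probability $1/k$, overwrite $U$ by $Z$ on $J_k=[k!,(k+1)!)$. Call the result $R$. Almost surely, infinitely many intervals are overwritten. Along their right endpoints, $Z\otimes R$ has a limit process in which $\zeta=\rho$ is i.i.d.\ uniform. So $R$ is not blind.

Now take $d$ independent copies. Since $\sum_k1/k^2<\infty$, almost surely at most one copy is overwritten on $J_k$ for all large $k$. On such a $J_k$, their product agrees with one of $d+1$ sequences: $U^1\otimes\cdots\otimes U^d$, or this product with one coordinate replaced by $Z$. By the strong law, all of these are almost surely normal. Hence the number of occurrences of a word in an initial part $[k!,n)$ of $J_k$ differs from its normal value by $o(n)$. The endpoints $k!$ grow at least geometrically, so the errors up to time $n$ sum to $o(n)$.
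\end{proof}

\section{Conclusion}

The Agafonov and Schnorr-Stimm theorems hold for the same random sources, namely the blind and steady ones. This class does not depend on the input alphabet or on the odds, and it contains all stationary sources. The two conditions have separate roles: blindness excludes exponential gains, and steadiness excludes gains made on sparse sets of positions.

Our results concern almost sure behavior. The same question can be asked about expected capital: for which sources does the theorem of~\cite{BCG} remain true? Also, our automata read one letter of the source per letter of the input. We do not know the exact criterion for automata that may advance on the source at a pace of their own choosing.

\end{document}
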